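\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Jb}{\overline{J}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}

\title{Ramified maps, equiclassical strata, and compactified Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a reduced plane curve singularity. The $\delta$-constant stratum of its versal deformation space is filtered by the equiclassical strata, along which the curves acquire cusps. We compute the multiplicities of all these strata, settling a problem recorded by Shustin. They are weighted Euler characteristics of the compactified Jacobian, and can therefore be read off from the HOMFLY polynomial of the link of $C$.
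\end{abstract}

\maketitle

\section{Introduction}

Let $C\subset(\CC^2,0)$ be a reduced curve singularity with multiplicity $m$, with $r$ branches, and with $\delta$-invariant $\delta$. Let $B$ be the smooth base of a versal deformation of $C$, and $B^\delta\subset B$ its $\delta$-constant stratum. For $b\in B^\delta$, write $\rho(b)$ for the sum of $(\text{multiplicity}-1)$ over all local branches of the fibre $C_b$. Thus $\rho(b)$ counts the ramification points of the normalization of $C_b$. We are concerned with the reduced closed subspaces
$$
B^{\delta,i}=\{b\in B^\delta:\rho(b)\geq i\},\qquad 0\leq i\leq m-r,
$$
whose general points correspond to curves with $i$ cusps and $\delta-i$ nodes. The first is $B^\delta$, and the last is the equiclassical stratum of Diaz--Harris \cite{DH}. Shustin \cite{Shu} calls them the generalized equiclassical loci, and denotes $B^{\delta,i}$ by $EC^{2\delta+i}$. We collect their multiplicities at the base point into the polynomial
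$$
E_C(a)=\sum_i\mult(B^{\delta,i})\,a^i.
$$

Choose an integral projective rational curve $\overline C$ whose germ at a point $0$ is $C$, and which has at worst nodes elsewhere. Let $\Jb$ be its compactified Jacobian. Fantechi--G\"ottsche--van Straten \cite{FGS} found the constant term of $E_C$:
\begin{equation}\label{eq:fgs}
\mult(B^\delta)=\chi(\Jb).
\end{equation}
Shende \cite{She} went on to study the Severi strata, which contain $B^\delta$ (see Remark \ref{rmk:severi}). For the strata $B^{\delta,i}$ inside $B^\delta$, Shustin \cite[Introduction]{Shu} points out that the multiplicities are unknown, apart from the smooth cases found in \cite{DH}. Our main result determines all of them. For $F\in\Jb$, let $e(F)$ be the minimal number of generators of the stalk of $F$ at $0$.

\begin{theorem}[Theorem \ref{thm:main}]\label{intro1}
For every reduced plane curve singularity $C$,
$$
E_C(a)=\int_{\Jb}(1+a)^{e(F)-r}\,d\chi.
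$$
\end{theorem}

This is a special case of a formula with two indices. We place $C$ on a polynomial curve $\mathbb A^1\to\mathbb A^2$, and consider nearby maps together with $i$ ramification points and $j$ points lying over the origin. Requiring the image to lie in a general linear system of complementary dimension gives a $0$-dimensional scheme. Call its length $N_{i,j}$ (Definition \ref{def:N}).

\begin{theorem}[Theorem \ref{thm:main}]\label{intro2}
For all $i,j\geq0$ we have $N_{i,0}=\mult(B^{\delta,i})$ and
$$
N_{i,j}=\int_{\Jb}\binom{e(F)-r}{i}\binom{e(F)}{j}\,d\chi.
$$
\end{theorem}

\subsection*{The HOMFLY polynomial}
Let $\mu$ be the Milnor number of $C$. Let $\mathbf P(v,q)$ be the HOMFLY polynomial of its link, in the conventions of \cite{OS} (where $v$ is called $a$), normalized to be $1$ on the unknot. Maulik's proof \cite{Mau} of the Oblomkov--Shende conjecture turns Theorem \ref{intro1} into the following statement.

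\begin{coro}\label{cor1}
We have
$$
E_C(-v^2)=v^{-\mu}\lim_{q\to1}\Bigl(\frac{1-q^2}{1-v^2}\Bigr)^{r-1}\mathbf P(v,q).
$$
In particular, the multiplicities of the equiclassical strata depend only on the topological type of $C$. Moreover $E_C=E_{C_1}\cdots E_{C_r}$, where $C_1,\dots,C_r$ are the branches of $C$.
\end{coro}

For a single branch, the multiplicities are thus the coefficients of $\mathbf P(v,1)$ up to sign. Two cases can be made more explicit.

\begin{coro}\label{cor2}
\textup{(a)} Let $C_k'$ be the strict transform of $C_k$ under the blow-up of the origin. The multiplicity of the equiclassical stratum $B^{\delta,m-r}$ is the product of the multiplicities of the $\delta$-constant strata of $C_1',\dots,C_r'$.

\textup{(b)} If $C$ has the topological type of $Y^m=X^n$, with $m<n$ coprime, then
$$
\mult(B^{\delta,i})=\frac1n\binom{m-1}{i}\binom{m+n-1-i}{m}.
$$
\end{coro}

For example, $E_C=3+2a$ for an $A_4$ singularity, and $E_C=5+5a+a^2$ for $E_6$.

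\subsection*{Idea of the proof}
We express $\mult(B^{\delta,i})$ as a length on a smooth moduli space of maps. For $i=0$ this is due to Zhao \cite[Theorem 2]{Zhao}, who corrected a statement of \cite{FGS}. The compactified Jacobian does not detect cusps directly, but it does detect multiple points at the origin: we compute $N_{0,j}$ by applying the method of \cite{FGS} to the nested Hilbert schemes of \cite{OS,ORS}. The main new step is the recursion
$$
(j+1)N_{i,j+1}-(i+1)N_{i+1,j}=(i+r-j)N_{i,j},
$$
which trades a point over the origin for a cusp. It comes from comparing orders of vanishing along polar curves, as in Teissier's lemma \cite{Tei}, together with a description of limiting tangent directions in the spirit of \cite{DH}. Section \ref{sec2} collects the background, and Section \ref{sec3} contains the proofs.

\section{Multiplicities and Euler characteristics}\label{sec2}

A multigerm is the germ of a complex space along a finite set, and lengths on it are summed over that set. We use the following two standard descriptions of multiplicities.

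\begin{lemma}[{\cite[\S5A and Appendix to Chapter 6]{Mum}}]\label{lem:proj}
Let $V\subset(\CC^N,0)$ be reduced of pure dimension $n$, and let $\lambda:\CC^N\to\CC^n$ be a general linear map. For general small $\epsilon$, the number of points of $V\cap\lambda^{-1}(\epsilon)$ near $0$ is $\mult(V)$.
\end{lemma}

\begin{lemma}[{\cite[Lemma A.2.7 and Example 1.2.3]{Ful}}]\label{lem:ord}
Let $\Pi$ be a Cohen--Macaulay multigerm of dimension one, whose branches $\Pi_\alpha$ occur with multiplicities $k_\alpha$. If a function $h$ vanishes identically on no branch, then
$$
\len(\OO_\Pi/(h))=\sum_\alpha k_\alpha\ord_\alpha h,
$$
where $\ord_\alpha$ is the order of vanishing on the normalization of $\Pi_\alpha$.
\end{lemma}

Now let $\mathcal X$ be an integral projective curve with planar singularities and arithmetic genus $g$. The next lemma is Beauville's argument \cite{Beau}, with a weight inserted.

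\begin{lemma}\label{lem:beau}
Let $w:\Jb_{\mathcal X}\to\mathbb Z$ be a constructible function invariant under the Jacobian $J_{\mathcal X}$. If $\mathcal X$ is not rational, then $\int w\,d\chi=0$. If $\mathcal X$ is rational and all its local branches are smooth, then $\int w\,d\chi=w(F_0)$, where $F_0$ is the unique point of $\Jb_{\mathcal X}$ pushed forward from the normalization.
\end{lemma}

\begin{proof}
For $F\in\Jb_{\mathcal X}$, put $\mathcal X'=\operatorname{Spec}\mathcal End(F)$. By \cite[Lemma 2.1]{Beau}, the stabilizer of $F$ is the kernel of the surjection $J_{\mathcal X}\to J_{\mathcal X'}$. This kernel is connected. Hence, for a prime $\ell$, the group $J_{\mathcal X}[\ell]$ fixes $F$ exactly when $J_{\mathcal X'}[\ell]=0$, that is, when $\mathcal X'$ is rational and everywhere unibranch. The fixed locus is therefore empty in the first case and $\{F_0\}$ in the second. The two equalities follow modulo $\ell$, and $\ell$ is arbitrary.
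\end{proof}

For $l>2g-2$, the Abel map from the Hilbert scheme $\mathcal X^{[l]}$ to $\Jb_{\mathcal X}$, which sends a subscheme to a fixed twist of its ideal sheaf $I$, has fibres $\mathbb P^{l-g}$ \cite{AK}. Consequently
\begin{equation}\label{eq:abel}
\int_{\mathcal X^{[l]}}(1+a)^{e(I)}d\chi=(l-g+1)\int_{\Jb_{\mathcal X}}(1+a)^{e(F)}d\chi.
\end{equation}
Let $C^{[l]}$ be the space of ideals of colength $l$ in $\OO_{C,0}$, and set
$$
Z_C(q,a)=\sum_{l\geq0}q^{2l}\int_{C^{[l]}}(1+a)^{e(I)}d\chi.
$$

\begin{lemma}[cf.\ \cite{OS}]\label{lem:local}
We have $\int_{\Jb}(1+a)^{e(F)}d\chi=\lim_{q\to1}(1-q^2)^rZ_C(q,a)$. In particular, this integral does not depend on the choice of $\overline C$.
\end{lemma}

\begin{proof}
Suppose $\overline C$ has $k$ nodes away from $0$. Its smooth locus has Euler characteristic $2-r-2k$, and the punctual Hilbert schemes of a node have generating series $(1-q^2+q^4)/(1-q^2)^2$. Stratifying by support gives
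$$
(1-q^2)^2\sum_lq^{2l}\int_{\overline C^{[l]}}(1+a)^{e(I)}d\chi=(1-q^2+q^4)^k(1-q^2)^rZ_C(q,a).
$$
By (\ref{eq:abel}), the left side is a polynomial whose value at $q=1$ is $\int_{\Jb}(1+a)^{e(F)}d\chi$.
\end{proof}

\section{Ramified maps, equiclassical strata, and compactified Jacobians}\label{sec3}

\subsection{A locally versal family}
Fix a large integer $p\geq\delta+m$ and put $g=p(p-1)/2$. Let $T\subset\CC[X,Y]$ be spanned by the monomials $X^\alpha Y^\beta$ with $p\alpha+(p+1)\beta<p(p+1)$, and consider the affine space
$$
A=Y^p-X^{p+1}+T.
$$
For $f\in A$, let $\mathcal X_f$ be the closure of $\{f=0\}$ in $\mathbb P(1,p,p+1)$. These curves form a flat projective family of integral curves of arithmetic genus $g$. Each has a single point at infinity, which is smooth, and $X$ and $Y$ have poles of orders $p$ and $p+1$ there.

Let $M\cong\CC^{2p}$ be the space of pairs $\phi=(x,y)$ of monic polynomials in $t$, of degrees $p$ and $p+1$, such that $x$ has no term $t^{p-1}$. Taking the resultant gives a morphism $M\to A$, which sends $\phi$ to the equation $f$ of its image.

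If $\mathcal X_f$ is rational, then its affine part has normalization $\mathbb A^1$, and exactly one coordinate $t$ on $\mathbb A^1$ puts the normalization map in $M$. So $M\to A$ is a bijection onto the locus of rational curves. It is also finite, since it is homogeneous for positive weights and has a one-point fibre over $Y^p-X^{p+1}$.

A prime will denote $\partial/\partial t$. The form $dX/f_Y=-dY/f_X$ generates the dualizing sheaf of $\{f=0\}$. Therefore
\begin{equation}\label{eq:cond}
f_X\circ\phi=-Dy',\qquad f_Y\circ\phi=Dx',
\end{equation}
where $D\in\CC[t]$ is monic of degree $2g$ and generates the conductor of $\CC[x,y]\subset\CC[t]$. By (\ref{eq:cond}), $D$ depends polynomially on $\phi$.

\begin{lemma}\label{lem:model}
For large $p$ there is a map $\phi_0=(x_0,y_0)\in M$ whose image has a singularity isomorphic to $C$ at the origin, and only nodes elsewhere.
\end{lemma}

\begin{proof}
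The parametrization of $C$ is finitely determined \cite{Wall}. So it suffices to prescribe jets of a fixed order at $r$ distinct points of the $t$-line. For large $p$, the pairs of monic polynomials with these jets can have arbitrary $1$-jets at any three further points. By a dimension count, a general such pair is, away from the $r$ points, an immersion that misses the origin and has no triple points or self-tangencies. Finally, translate $t$ to remove the term $t^{p-1}$ from $x_0$.
\end{proof}

Fix such a $\phi_0$, with equation $f_0$ and conductor $(D_0)$, and take $\overline C=\mathcal X_{f_0}$. Let $t_1,\dots,t_r$ be the preimages of the origin, and $m_1,\dots,m_r$ the multiplicities of the corresponding branches. We may assume that $x_0$ vanishes to order exactly $m_k$ at $t_k$.

Call a monic polynomial $R\in\CC[t]$ \emph{special} if its roots lie among the $t_k$ and $\deg R\leq2p$. There are finitely many special polynomials. For each of them put
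$$
W_R=\{h\in T: D_0R\text{ divides }h\circ\phi_0\}.
$$

\begin{lemma}\label{lem:W}
If $R$ is special, then $\dim W_R=2p-\deg R$, and composition with $\phi_0$ gives an isomorphism
$$
T/W_R\cong\CC[x_0,y_0]/D_0R\,\CC[t].
$$
The family over $A$ is locally versal at $f_0$: the classifying map to the product of the miniversal bases of the singularities of $\overline C$ is a submersion.
\end{lemma}

\begin{proof}
The elements $x_0^\alpha y_0^\beta$ with $\beta<p$ form a basis of $\CC[x_0,y_0]$ and have distinct degrees. So $T$ is identified with the space of elements of degree less than $p(p+1)$, which has dimension $p(p+1)-g$. The subspace $W_R$ consists of all multiples of $D_0R$ of such degree. Its dimension is $p(p+1)-2g-\deg R=2p-\deg R$. The displayed map is then an injection between spaces of dimension $g+\deg R$.

For local versality, $T$ must surject onto the sum of the Tjurina algebras. At a node, the Jacobian ideal is the conductor. At the origin it contains $(f_0)_Y$ times the conductor, which by (\ref{eq:cond}) is the ideal of the normalization generated by $D_0^2x_0'$. Hence the sum of the Tjurina algebras is a quotient of $\CC[x_0,y_0]/D_0R\,\CC[t]$ for a special $R$ of degree $2\delta+m-r$.
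\end{proof}

Choose general linear forms $\lambda_1,\dots,\lambda_{2p}$ on $T$, and write $\lambda_{\leq n}=(\lambda_1,\dots,\lambda_n)$. By Lemma \ref{lem:W},
\begin{equation}\label{eq:gen}
\lambda_{\leq2p-\deg R}\ \text{ restricts to an isomorphism on }W_R\text{, for every special }R.
\end{equation}
We also regard $\lambda_k$ as the function $f\mapsto\lambda_k(f-f_0)$ on $A$, and on any space over $A$.

\subsection{Moduli of ramified maps}
Let $Y_{i,j}\subset M\times\CC^i\times\CC^j$ be the scheme of triples $(\phi,P,Q)$, with $P$ and $Q$ monic of degrees $i$ and $j$, such that
$$
P\text{ divides }x'\text{ and }y',\qquad Q\text{ divides }x\text{ and }y.
$$
It is cut out by the $2i+2j$ coefficients of the remainders. It is finite over $M$, and so over $A$. From now on $Y_{i,j}$ denotes the multigerm along the fibre over $f_0$. This fibre consists of the triples $(\phi_0,P_0,Q_0)$ with
$$
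P_0\mid\prod_k(t-t_k)^{m_k-1},\qquad Q_0\mid\prod_k(t-t_k)^{m_k}.
$$
Thus $Y_{i,j}$ is nonempty exactly when $i\leq m-r$ and $j\leq m$. In that case $i+j<2p$.

For $i,j>0$ the scheme $Y_{i,j}$ can be singular, with components along which $P$ and $Q$ share a root. The next lemma applies to all components alike.

\begin{lemma}\label{lem:arc}
Let $s\mapsto(\phi_s,P_s,Q_s)$ be a nonconstant holomorphic arc in $Y_{i,j}$ starting over $f_0$, with image $f_s$ in $A$. Write $\partial_sf_s=s^\nu h_s$, with $h_s\in T$ and $h_0\neq0$. Then there is a polynomial $U_s(t)$, holomorphic in $s$, such that
$$
h_s\circ\phi_s=D_sP_sQ_sU_s,\qquad(\partial_sx)\,y'-(\partial_sy)\,x'=s^\nu P_sQ_sU_s.
$$
In particular, $h_0\in W_{P_0Q_0}$.
\end{lemma}

\begin{proof}
Put $G=(\partial_sx)y'-(\partial_sy)x'$. Differentiating $f_s\circ\phi_s=0$ and using (\ref{eq:cond}) gives
$$
s^\nu\,h_s\circ\phi_s=D_sG.
$$
As $D_sP_sQ_s$ is monic, it is enough to show that $P_sQ_s$ divides $G$ for general $s$.

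Near such an $s$, the roots of $P_sQ_s$ are holomorphic functions with constant multiplicities. Let $\tau(s)$ be a root, of multiplicity $\alpha$ in $Q_s$ and $\beta$ in $P_s$. Since $P_s$ divides $G$, we may assume $\alpha\geq1$. Then $\phi_s$ is divisible by $(t-\tau)^k$, where $k=\max(\alpha,\beta+1)$. The derivation $\partial_s+(d\tau/ds)\partial_t$ kills $t-\tau$, and using it in place of $\partial_s$ does not change $G$. So $G$ vanishes at $\tau$ to order at least $2k-1\geq\alpha+\beta$.
\end{proof}

Suppose $Y_{i,j}$ is nonempty, and put $n=2p-i-j$. A nonconstant arc in $Y_{i,j}\cap\{\lambda_{\leq n}=0\}$ would give a nonzero $h_0\in W_{P_0Q_0}$ killed by $\lambda_{\leq n}$, contradicting (\ref{eq:gen}). Hence $\lambda_{\leq n}:Y_{i,j}\to\CC^n$ is finite. Counting equations, we see that $Y_{i,j}$ is a complete intersection of dimension $n$, and so this map is also flat.

\begin{defi}\label{def:N}
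We set $N_{i,j}=\len\bigl(\OO_{Y_{i,j}}/(\lambda_1,\dots,\lambda_n)\bigr)$, with $N_{i,j}=0$ if $Y_{i,j}$ is empty.
\end{defi}

\begin{lemma}\label{lem:count}
Suppose $i=0$ or $j=0$, and let $\epsilon\in\CC^n$ be small and general. The image of $Y_{i,j}$ in $A$ meets $\{\lambda_{\leq n}=\epsilon\}$ in exactly $N_{i,j}$ points. At each of them, $\gcd(x',y')$ has degree $i$ and $\gcd(x,y)$ has degree $j$. Moreover,
$$
N_{i,0}=\mult(B^{\delta,i}).
$$
\end{lemma}

\begin{proof}
The scheme $Y_{0,j}$ is parametrised by $Q$, $x/Q$ and $y/Q$. The scheme $Y_{i,0}$ is parametrised by $P$, $x'/P$, $y'/P$ and two constants of integration. In both cases the condition on the term $t^{p-1}$ eliminates one coefficient, so the scheme is smooth. Its general fibre over $\CC^n$ therefore consists of $N_{i,j}$ reduced points.

The images of $Y_{i+1,j}$ and $Y_{i,j+1}$ in $\CC^n$ have dimension less than $n$, so they miss $\epsilon$. On the fibre over $\epsilon$ we thus have $P=\gcd(x',y')$ and $Q=\gcd(x,y)$. Since $M\to A$ is injective, the points of the fibre have distinct images in $A$.

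By Lemma \ref{lem:proj}, $N_{i,0}$ is the multiplicity of the image of $Y_{i,0}$. By semicontinuity, a curve near $\overline C$ is rational exactly when every singularity of $\overline C$ is deformed with constant $\delta$-invariant. So this image is the preimage of $B^{\delta,i}\times\{0\}$ under the submersion of Lemma \ref{lem:W}, where $B$ is miniversal and the second factor comes from the nodes. Pulling back by a submersion preserves multiplicities.
\end{proof}

We come to the recursion.

\begin{prop}\label{prop:rec}
For all $i,j\geq0$,
$$
(j+1)N_{i,j+1}-(i+1)N_{i+1,j}=(i+r-j)N_{i,j}.
$$
\end{prop}

\begin{proof}
If $Y_{i,j}$ is empty, all three terms vanish. Otherwise let $n=2p-i-j$, and put
$$
\Gamma=Y_{i,j}\cap\{\lambda_{\leq n-1}=0\},\qquad u=\lambda_n,\qquad\Sigma=\Gamma\times(\CC,\{t_1,\dots,t_r\}).
$$
Then $\Sigma$ is a Cohen--Macaulay multigerm of dimension two. For two functions on it, write $\langle h_1,h_2\rangle=\len(\OO_\Sigma/(h_1,h_2))$. Define functions $\xi,\eta,\tilde\xi,\tilde\eta$ on $\Sigma$ by
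$$
(x,y)=Q\cdot(\xi,\eta),\qquad(x',y')=P\cdot(\tilde\xi,\tilde\eta).
$$

Adjoining a common root of $\xi$ and $\eta$ to $Q$ identifies the locus $\xi=\eta=0$ in $Y_{i,j}\times\CC$ with the locus $Q=0$ in $Y_{i,j+1}\times\CC$, as schemes. The latter is finite and flat of degree $j+1$ over $Y_{i,j+1}$. The same reasoning applies to $P$. Imposing $\lambda_{\leq n-1}=0$, we get
\begin{equation}\label{eq:r1}
\langle\xi,\eta\rangle=(j+1)N_{i,j+1},\qquad\langle\tilde\xi,\tilde\eta\rangle=(i+1)N_{i+1,j}.
\end{equation}

For the rest of the proof, replace the function $x$ on $\Sigma$ by $x+cy$ with $c\in\CC$ general, and change $\xi$ and $\tilde\xi$ accordingly. This affects neither (\ref{eq:r1}) nor the expression $(\partial_sx)y'-(\partial_sy)x'$. As the numbers (\ref{eq:r1}) are finite, neither $\{\xi=0\}$ nor $\{\tilde\xi=0\}$ now shares a branch with $\{Q=0\}$. By Weierstrass preparation, these two curves are finite and flat over $\Gamma$, of degrees $m-j$ and $m-r-i$. They are thus Cohen--Macaulay, and
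\begin{equation}\label{eq:r2}
\langle\xi,u\rangle=(m-j)N_{i,j},\qquad\langle\tilde\xi,u\rangle=(m-r-i)N_{i,j}.
\end{equation}

Let $s\mapsto(\phi_s,P_s,Q_s,t(s))$ parametrise a branch of either curve. Its projection to $\Gamma$ is nonconstant, so Lemma \ref{lem:arc} applies. The resulting vector $h_0\in W_{P_0Q_0}$ is nonzero and is killed by $\lambda_{\leq n-1}$. By (\ref{eq:gen}), it follows that $\lambda_n(h_0)\neq0$, and that $h_0\notin W_{(t-t_k)P_0Q_0}$ for every $k$. The first statement says that $du/ds$ has order $\nu$, and the second that $U_0(t_k)\neq0$. Dividing the second identity of Lemma \ref{lem:arc} by $P_s$, we obtain near $(s,t)=(0,t_k)$
\begin{equation}\label{eq:jac}
(\partial_sx)\,\tilde\eta-(\partial_sy)\,\tilde\xi=(\text{unit})\cdot Q\cdot\frac{du}{ds}.
\end{equation}

Now restrict (\ref{eq:jac}) to $t=t(s)$, and write $d/ds$ for the total derivative along the branch. The right side is not identically zero. The functions $x$, $y$ and $u$ vanish at $s=0$, so $d/ds$ lowers their orders by exactly one.

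On a branch of $\{\tilde\xi=0\}$ we have $x'=0$, so the left side of (\ref{eq:jac}) is $\tilde\eta\,dx/ds$. Hence $\ord\tilde\eta+\ord x=\ord Q+\ord u$. Since $x=Q\xi$, this reads
$$
\ord u=\ord\tilde\eta+\ord\xi.
$$
On a branch of $\{\xi=0\}$ we have $x=0$, so $\partial_sx=-P\tilde\xi\,dt/ds$, and the left side of (\ref{eq:jac}) is $-\tilde\xi\,dy/ds$. Since $y=Q\eta$, we find in the same way that
$$
\ord u=\ord\eta+\ord\tilde\xi.
$$
Summing over branches with Lemma \ref{lem:ord} gives
$$
\langle\tilde\xi,u\rangle=\langle\tilde\xi,\tilde\eta\rangle+\langle\tilde\xi,\xi\rangle,\qquad
\langle\xi,u\rangle=\langle\xi,\eta\rangle+\langle\xi,\tilde\xi\rangle,
$$
with all terms finite. Subtract the first equation from the second, and substitute (\ref{eq:r1}) and (\ref{eq:r2}).
\end{proof}

\subsection{Nested Hilbert schemes}
It remains to find the initial values $N_{0,j}$. Fix $j\leq m$ and $l>2g-2$, and write $\lambda=\lambda_{\leq2p-j}$. Let
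$$
\pi:\mathcal H\longrightarrow A
$$
parametrise triples consisting of $f\in A$, an ideal sheaf $I$ of colength $l$ on $\mathcal X_f$, and a $j$-dimensional quotient of the fibre of $I$ at the origin of $\CC^2$. This is a Grassmannian of quotients of a coherent sheaf on the relative Hilbert scheme, so $\pi$ is projective. The following lemma extends the smoothness criterion of \cite[Sections B and C]{FGS}, which corresponds to $j=0$.

\begin{lemma}\label{lem:smooth}
The morphism $\lambda\circ\pi:\mathcal H\to\CC^{2p-j}$ is smooth along $\pi^{-1}(f_0)$.
\end{lemma}

\begin{proof}
We check the infinitesimal lifting criterion. Let $\Lambda_1\to\Lambda$ be a small extension of local Artin $\CC$-algebras, with kernel $\CC\varepsilon$. Take a $\Lambda$-point of $\mathcal H$ centred over $f_0$, with equation $f$, together with a lift of $\lambda(f)$ to $\Lambda_1$. Choose a lift $f_1$ of $f$ on which $\lambda$ takes this value. Subschemes supported at smooth points of $\overline C$ lift to any lift of the curve, so only the singular points $z$ matter.

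Work in formal coordinates centred at $z$. By the Hilbert--Burch theorem \cite[\S8]{Har}, the subscheme is cut out in the plane by the maximal minors of a $k\times(k-1)$ matrix. Append a column expressing $f$ in terms of these minors. This gives a square matrix $\Phi_z$ with determinant $f$, whose cokernel is the ideal of the subscheme in the curve. Conversely, any lift of $\Phi_z$ to $\Lambda_1$ defines a flat lift of the subscheme, lying on the curve cut out by the lifted determinant.

At the origin, row operations allow us to assume that the given quotient evaluates the first $j$ coordinates at $0$. The first $j$ rows of $\Phi_0$ then have entries in $(X,Y)$. Call matrices with this property \emph{admissible}; at a node, call every matrix admissible. An admissible lift of $\Phi_0$ also lifts the quotient.

Choose admissible lifts of all the $\Phi_z$. Their determinants agree with $f_1$ modulo $\varepsilon$, and we must make them agree exactly. We may add $\varepsilon h$ to $f_1$ for any $h\in\ker\lambda$, and $\varepsilon\Psi_z$ to each matrix for any admissible $\Psi_z$. So it is enough to prove that
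\begin{equation}\label{eq:onto}
\ker\lambda\longrightarrow\bigoplus_z\CC[[X,Y]]/K_z\quad\text{is surjective},
\end{equation}
where $K_z$ is the ideal of all $\operatorname{tr}(\operatorname{adj}(\overline\Phi_z)\Psi)$ with $\Psi$ admissible, and $\overline\Phi_z$ is the reduction of $\Phi_z$ to the closed point.

Taking $\Psi=\overline\Phi_z$ shows that $f_0\in K_z$. We may therefore view $K_z$ as an ideal of the complete local ring $\OO$ of $\overline C$ at $z$. Suppose first that $z=0$. Let $I=\operatorname{coker}\overline\Phi_0$, and let $I_1\subset I$ be the kernel of the given quotient. The rows of the adjugate matrix generate $I^\vee=\operatorname{Hom}(I,\OO)$, and hence
$$
K_0=I^\vee\cdot I_1.
$$
As $\OO$ is Gorenstein, its fractional ideals are reflexive. So $K_0^\vee$ consists of the elements $\theta$ of the total ring of fractions with $\theta I_1\subset I$.

For such a $\theta$ and a general constant $c$, the element $\theta+c$ has no zero on any branch, and it still maps $I_1$ into $I$. Thus
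$$
0\leq\len\bigl(I/(\theta+c)I_1\bigr)=j-(\text{total pole order of }\theta).
$$
A general $\theta\in K_0^\vee$ has the largest possible pole on all branches at once. So $K_0^\vee\subset R^{-1}\widetilde\OO$ for some special $R$ of degree $j$, where $\widetilde\OO$ is the normalization. Dualizing gives $K_0\supset D_0R\,\widetilde\OO$. At a node, the same argument with $I_1=I$ shows that $K_z$ contains the conductor.

By Lemma \ref{lem:W}, the target of (\ref{eq:onto}) is therefore a quotient of $T/W_R$. By (\ref{eq:gen}), $\ker\lambda$ maps isomorphically onto $T/W_R$.
\end{proof}

\begin{prop}\label{prop:init}
For all $j\geq0$, we have $N_{0,j}=\int_{\Jb}\binom{e(F)}{j}d\chi$.
\end{prop}

\begin{proof}
On any curve $\mathcal X_f$, the number $e(F)$ is at most the length of $F/LF$ at the origin for a general linear form $L$. This length is the multiplicity of the curve at the origin. So both sides vanish for $j>m$, and we may assume $j\leq m$.

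For $f\in A$, put
$$
w(f)=\int_{\Jb_{\mathcal X_f}}\binom{e(F)}{j}d\chi,
$$
where $e(F)=0$ if the curve misses the origin. By (\ref{eq:abel}), $\chi(\pi^{-1}(f))=(l-g+1)w(f)$. By Lemma \ref{lem:beau}, $w(f)=0$ unless $\mathcal X_f$ is rational and has multiplicity at least $j$ at the origin. For a rational curve this multiplicity is $\deg\gcd(x,y)$. So near $f_0$, the function $w$ is supported on the image of $Y_{0,j}$.

Let $\Delta\subset A$ be a small closed ball centred at $f_0$, and set
$$
\mathcal H_\epsilon=\pi^{-1}\bigl(\Delta\cap\lambda^{-1}(\epsilon)\bigr).
$$
By Lemma \ref{lem:smooth} and the properness of $\pi$, the map $\lambda\circ\pi$ is smooth near $\pi^{-1}(\Delta)$. The squared distance to $f_0$ is semialgebraic, so it has finitely many critical values on the fibre over $0$. We choose the radius of $\Delta$ to avoid them. Ehresmann's theorem then shows that the compact manifolds with boundary $\mathcal H_0$ and $\mathcal H_\epsilon$ are diffeomorphic for small $\epsilon$. Computing their Euler characteristics fibre by fibre gives
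$$
w(f_0)=\sum_{f\in\Delta\cap\lambda^{-1}(\epsilon)}w(f).
$$

For general $\epsilon$, Lemma \ref{lem:count} leaves $N_{0,j}$ terms in this sum. Each comes from a rational curve all of whose branches are smooth, with exactly $j$ of them passing through the origin. On such a curve the sheaf $F_0$ of Lemma \ref{lem:beau} has $e(F_0)=j$, so $w(f)=1$.
\end{proof}

\subsection{The multiplicities of the equiclassical strata}

\begin{thm}[Theorems \ref{intro1} and \ref{intro2}]\label{thm:main}
For all $i,j\geq0$,
$$
N_{i,j}=\int_{\Jb}\binom{e(F)-r}{i}\binom{e(F)}{j}d\chi.
$$
Consequently $E_C(a)=\int_{\Jb}(1+a)^{e(F)-r}d\chi$.
\end{thm}

\begin{proof}
For $i=0$ this is Proposition \ref{prop:init}. The identity $(k+1)\binom{e}{k+1}=(e-k)\binom ek$ holds for every integer $e$, and
$$
(e-j)-(e-r-i)=i+r-j.
$$
So the integrals satisfy the recursion of Proposition \ref{prop:rec}. That recursion determines the terms with first index $i+1$ from those with first index $i$, and the formula follows by induction. Setting $j=0$ and applying Lemma \ref{lem:count} gives the expression for $E_C$. By Lemma \ref{lem:local}, both formulas hold for any choice of $\overline C$.
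\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Maulik \cite{Mau} proves the formula
$$
\mathbf P(v,q)=\Bigl(\frac vq\Bigr)^{\mu}\,\frac{1-q^2}{1-v^2}\,Z_C(q,-v^2)
$$
conjectured in \cite{OS}. Combining it with Theorem \ref{thm:main} and Lemma \ref{lem:local} gives the stated identity.

Let $\mathbf P_k$ be the HOMFLY polynomial of the knot of $C_k$. By \cite[Proposition 22]{LM}, the limit of $(1-q^2)^{r-1}\mathbf P(v,q)$ at $q=1$ equals $(1-v^2)^{r-1}\prod_k\mathbf P_k(v,1)$, up to a sign and a power of $v$. So $E_C$ and $\prod_kE_{C_k}$ agree up to a sign and a power of $a$. Both have positive constant term, so they are equal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
By Corollary \ref{cor1}, we may assume $r=1$.

(a) By Theorem \ref{thm:main}, $\mult(B^{\delta,m-1})$ is the Euler characteristic of the locus in $\Jb$ where $e(F)=m$. Choose the coordinate $X$ so that $F/XF$ has length $m$ at $0$. Then $e(F)=m$ exactly when $YF\subset XF$ at $0$, that is, when $F$ is a module over $\OO_{C,0}[Y/X]$ there. Push-forward therefore maps the compactified Jacobian of the blow-up of $\overline C$ at $0$ bijectively onto this locus. Now apply (\ref{eq:fgs}) to the blow-up.

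(b) We may take $C=\{Y^m=X^n\}$ and compute $Z_C$ on the ideals fixed by $\CC^*$. As shown in \cite{OS}, these correspond to sequences of integers
$$
0\leq k_{m-1}\leq\dots\leq k_0\leq k_{m-1}+n.
$$
The colength is $\sum k_\alpha$, and $e$ is the number of strict inequalities among the last $m$. Such a sequence is determined by $k_{m-1}$ together with $m$ nonnegative differences adding up to $n$. Hence
$$
\lim_{q\to1}(1-q^2)Z_C(q,a)=\frac1m\sum_e\binom me\binom{n-1}{e-1}(1+a)^e.
$$
By Theorem \ref{thm:main} and Lemma \ref{lem:local},
\begin{align*}
\mult(B^{\delta,i})&=\frac1m\sum_e\binom me\binom{n-1}{e-1}\binom{e-1}{i}\\
&=\frac1n\binom{m-1}{i}\sum_e\binom{m-1-i}{m-e}\binom ne.
\end{align*}
The last sum is $\binom{m+n-1-i}{m}$ by Vandermonde's identity.
\end{proof}

\begin{remark}\label{rmk:severi}
Our proof depends on the limiting tangent directions lying in finitely many subspaces $W_R$. The corresponding transversality statement for the Severi strata in \cite{She} is that a general $k$-plane is transverse to every ideal of colength $k$. It needs modification, since $\langle1,X\rangle$ is not transverse to $(X,Y^2)$. We do not use \cite{She}, but we note that this affects the multiplicities. For an ordinary quadruple point, \cite[Theorem A$'$]{She} assigns multiplicity $28$ to the closure of the locus of two-nodal curves, whereas the multiplicity is at least $30$.

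Indeed, after dividing by a unit and changing coordinates, a general plane through the base point has the form $F+\alpha X+\beta$. Its critical locus $\Pi=\{F_Y=0\}$ is an ordinary triple point. It maps birationally onto the discriminant curve $\Theta$ by $(\alpha,\beta)=(-F_X,XF_X-F)$. On each of the three branches, $\alpha$ and $\beta$ have orders $3$ and $4$, so $\delta(\Theta)\geq3\cdot3+3\cdot12=45$. On a general nearby plane, the critical locus is smooth and the discriminant has only nodes and cusps. Their total number is $\delta(\Theta)-\delta(\Pi)\geq42$. The number of cusps is at most the intersection number $3\cdot4$ of $F_Y$ with the Hessian of $F$, which leaves at least $30$ nodes. In \cite{SXY}, the formula of \cite{She} is stated with local Euler obstructions in place of multiplicities.
\end{remark}

\end{document}
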